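\documentclass[11pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round,semicolon]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pt}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Meet in the Middle: \\ The Limit Distribution of the Penalized Synthetic Control Estimator}
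\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The penalized synthetic control (PSC) estimator is a standard way to apply synthetic controls when many units are treated. Its asymptotic bias and variance have been known only for an infinite penalty, where it reduces to nearest neighbor matching. We determine them, together with the limit distribution, for every penalty and every number $d$ of continuous covariates. The weights have an exact limit law: the number of donors is one plus a binomial variable, and given this number the weights are uniform on the simplex. With $n$ controls the bias has order $n^{-2/d}$ for any continuous positive control density, and we find its constant when the treated covariates stay away from the boundary. For groups of comparable size, PSC is root-$n$ normal around the treatment effect when $d\le3$, acquires a shift when $d=4$, and is generally slower than root-$n$ when $d\ge5$. Moreover, leave-one-out cross-validation drives the penalty to zero, and we derive the limit distribution of the cross-validated estimator.
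\end{abstract}

\section{Introduction}

Estimating a treatment effect from observational data requires a prediction of how each treated unit would have fared without treatment. Matching takes this prediction from the closest control, whose covariates never agree exactly with those of the treated unit. The synthetic control method \citep{abadie10} takes it from a convex combination of controls. The combination can reproduce the covariates exactly, but it may do so by averaging units that are far apart.

\citet{abadie21} combine the two ideas in the penalized synthetic control (PSC) estimator, which is designed for data with many treated units. Each treated unit receives its own synthetic control, and a penalty $\lambda$ discourages the use of distant controls. The limit $\lambda\to\infty$ is nearest neighbor matching, and the limit $\lambda\to0$ is called the pure synthetic control. They prove that the weights are unique and sparse and are supported on a simplex of the Delaunay triangulation of the controls; see also \citet{abadie26}. They propose cross-validation to select $\lambda$ and permutation methods for inference.

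A confidence interval for the average effect requires two further facts about PSC. One is the size of the bias, which decides whether the interval is centered correctly. The other is the variance caused by using a control for several treated units. Both depend on the distribution of the solution of a random quadratic program.

For matching, these questions have been studied closely. With $n$ controls and $d$ continuous covariates, \citet{abadie06} bound the conditional bias by $n^{-1/d}$. They also show that its mean has order $n^{-2/d}$ when the control density is smooth and the treated covariates avoid the boundary. \citet{viel25} bound the conditional bias itself by $n^{-2/d}$ for $d\ge2$, allowing a common support and a Lipschitz control density. The limiting variance was found by \citet{abadie06} for $d=1$, by \citet{chen24} for all $d$, and by \citet{lin23} for a growing number of matches.

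Much less is known for a finite penalty. The large-sample analysis of PSC in \citet{lhour19} bounds the bias at the order $n^{-1/d}$ and centers the normal approximation at the unknown conditional bias. \citet{meng25} give a central limit theorem with the same centering for a broad class of weights, under conditions on those weights. To our knowledge, it has remained open what the bias and the variance of PSC are, and for which $d$ it is root-$n$ consistent.

This paper answers these questions for all $\lambda\in[0,\infty]$ and all $d$, and also for the cross-validated penalty. The analysis has three ingredients: (a) the optimality conditions can be solved for the positions of the donors, which gives the exact law of the weights for Poisson controls; (b) the covariate discrepancy is half the gradient of the optimal value, so one integration by parts removes the first-order bias in every sample; and (c) the weights have bounded variation in the penalty, which lets us handle a data-driven choice. Ingredient (b) does not differentiate the control density, so it adds to the results above even for matching.

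Section \ref{sec:estimator} defines PSC and its two extreme cases. Section \ref{sec:theory} begins with a decomposition of the estimation error. Section \ref{sec:weights} gives the law of the weights, Section \ref{sec:bias} the bias, and Section \ref{sec:variance} the variance and the limit distribution. Section \ref{sec:cv} treats cross-validation. All proofs are in Appendix \ref{app:proofs}.

\section{The Estimator: Penalized Synthetic Control}\label{sec:estimator}

\subsection{Setting}

We observe i.i.d.\ controls $(X_j,Y_j)_{j\le n}$ and, independently, i.i.d.\ treated units $(Z_i,Y_i^1)_{i\le m}$, with covariates in $\R^d$. Write
\[
\mu(x)=\E[Y_j\mid X_j=x],\qquad \sigma^2(x)=\Var(Y_j\mid X_j=x),\qquad \epsilon_j=Y_j-\mu(X_j).
\]
The estimand is $\tau=\E[Y_i^1-\mu(Z_i)]$. Under unconfoundedness, it is the average treatment effect on the treated.

\begin{assumption}\label{ass:covariates}
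The density $f$ of $X_j$ is supported on a compact convex set $\X$ with nonempty interior, and is continuous and positive on $\X$. The density $g$ of $Z_i$ is bounded, has support $\Z\subset\X$, and has bounded variation: its distributional gradient $Dg$ on $\R^d$ is a finite measure.
\end{assumption}

For example, $g$ may be a Lipschitz function on a convex set and zero outside it.

\begin{assumption}\label{ass:outcomes}
The function $\mu$ has a $C^2$ extension to a neighborhood of $\X$, and $\sigma^2$ is continuous and positive on $\X$. In addition, $\sup_x\E[\epsilon_j^4\mid X_j=x]<\infty$ and $V_1:=\Var(Y_i^1-\mu(Z_i))<\infty$.
\end{assumption}

Some results also use the support condition of \citet[Theorem 2]{abadie06}.

\begin{assumption}\label{ass:interior}
The set $\Z$ lies in the interior of $\X$.
\end{assumption}

\subsection{Penalized Synthetic Control}

Let $\Pt\subset\R^d$ be finite. For a probability vector $w=(w_p)_{p\in\Pt}$, put
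\[
\bar x_w=\sum_pw_p\,p,\qquad v_w=\sum_pw_p\norm{p-\bar x_w}^2 .
\]
The PSC weights for a target $x$ minimize $\norm{x-\bar x_w}^2+\lambda\sum_pw_p\norm{x-p}^2$. We divide by $1+\lambda$ and index the penalty by
\[
s=\frac1{1+\lambda}\in[0,1].
\]

\begin{definition}\label{def:weights}
The weights $w(x;s)$ minimize
\begin{equation}\label{eq:objective}
s\norm{x-\bar x_w}^2+(1-s)\sum_pw_p\norm{x-p}^2=\norm{x-\bar x_w}^2+(1-s)v_w
\end{equation}
over probability vectors. When $s=1$, we take the minimizer with the smallest $v_w$. The optimal value is denoted by $\Phi(x;s)$, and the points with positive weight are the \emph{donors} of $x$.
\end{definition}

We take $\Pt=\{X_1,\ldots,X_n\}$, write $w_j$ for the weight of $X_j$, and omit $s$ when it is fixed. The weights of each treated unit are almost surely unique. The estimator is
\[
\hat\tau(s)=\frac1m\sum_{i=1}^mY_i^1-\frac1m\sum_{j=1}^nK_jY_j,
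\qquad K_j=\sum_{i=1}^mw_j(Z_i).
\]
A fixed Mahalanobis distance is covered by transforming the covariates linearly.

\subsection{Points of comparison: matching and the pure synthetic control}

At $s=0$ all the weight goes to the nearest control, so $\hat\tau(0)$ is the matching estimator with one match. At $s=1$ we obtain the pure synthetic control. Inside the convex hull of the controls, it interpolates their outcomes linearly on each Delaunay simplex \citep{rajan94,abadie21}.

We also consider the bias-corrected version of PSC, which follows \citet{abadie11}. Given a regression estimate $\hat\mu$ computed from the controls, it is
\[
\hat\tau^{\mathrm{bc}}(s)=\hat\tau(s)-\frac1m\sum_{i=1}^m\Big\{\hat\mu(Z_i)-\sum_jw_j(Z_i)\hat\mu(X_j)\Big\}.
\]

\section{Theory of PSC and its variants}\label{sec:theory}

\subsection{Asymptotic regime and error decomposition}

The dimension $d$ is fixed, $m,n\to\infty$, and $m/n\to\rho\in[0,\infty)$. Assumptions \ref{ass:covariates} and \ref{ass:outcomes} hold throughout. Define the interpolation error and its average over the treated population by
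\[
e(x)=\mu(x)-\sum_jw_j(x)\mu(X_j),\qquad B_n=\int e(x)g(x)\,dx .
\]
Both are random, since they depend on the control covariates.

\begin{proposition}\label{prop:decomp}
Fix $s\in[0,1]$, and suppose that $s<1$ or Assumption \ref{ass:interior} holds. Then
\[
\hat\tau(s)-\tau
=\underbrace{\frac1m\sum_i\{Y_i^1-\mu(Z_i)-\tau\}}_{\text{treated noise}}
-\underbrace{\frac1m\sum_jK_j\epsilon_j}_{\text{control noise}}
+\underbrace{B_n}_{\text{bias}}
+O_\P\big(m^{-1/2}n^{-1/d}\big).
\]
\end{proposition}

The treated noise does not depend on the penalty, and the last term is negligible. The penalty therefore acts through the control noise and the bias. Both are governed by the weights at a typical point, which we describe first.

\subsection{Which controls receive weight? Analysis of the local problem}\label{sec:weights}

Near an interior point $x$, the controls rescaled by $\{nf(x)\}^{1/d}$ converge to a Poisson process $\Pi$ of unit intensity on $\R^d$. The weights for $\Pt=\Pi$ are defined by restricting $\Pi$ to a large ball; by Lemma \ref{lem:local}, they stop changing once the ball is large enough. Let $\kappa_d$ be the volume of the unit ball. For vectors $u_0,\ldots,u_k$, let $G(u)$ be the Gram determinant of $u_1-u_0,\ldots,u_k-u_0$, with $G=1$ if $k=0$.

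\begin{theorem}\label{thm:weights}
Let $\Pt=\Pi$, $x=0$ and $s\in[0,1]$. List the donors in random order as $p_0,\ldots,p_k$, with weights $w_0,\ldots,w_k$.
\begin{itemize}
\item \textbf{Number of donors.} $k\sim\mathrm{Binomial}(d,s)$.
\item \textbf{Weights and positions.} We have
\begin{equation}\label{eq:positions}
p_j=R\Big(u_j-s\sum_{l=0}^kw_lu_l\Big),\qquad j=0,\ldots,k,
\end{equation}
where $w$, $R$ and $u$ are independent given $k$. The vector $w$ is uniform on the simplex, $\kappa_dR^d\sim\mathrm{Gamma}(k+1,1)$, and $u_0,\ldots,u_k$ are unit vectors with joint density proportional to $G(u)$.
\item \textbf{Moments.} Define the binomial averages
\[
\bar r=\kappa_d^{-2/d}\,\E\,\frac{\Gamma(k+1+2/d)}{k!},\qquad
\bar v=\kappa_d^{-2/d}\,\E\,\frac{k\,\Gamma(k+2+2/d)}{(k+2)!}.
\]
Then
\begin{align*}
\omega(s)&:=\E\sum_jw_j^2=2\int_0^1t(1-s+st)^d\,dt,\\
\varphi(s)&:=\E\,\Phi(0;s)=(1-s)^2\bar r+s(1-s)\bar v,\\
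\psi(s)&:=\E\sum_jw_j\norm{p_j}^2=\varphi(s)+s\bar v.
\end{align*}
The function $\omega$ is strictly decreasing, $\varphi$ is nonincreasing, and $\psi$ is positive and nondecreasing.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:weights}. The theorem gives the penalty a direct interpretation: in large samples, a treated unit has on average $1+d/(1+\lambda)$ donors, whatever the covariate densities are.

Parts of the theorem have counterparts in geometry. The regions on which the donor set is constant are the cells of the mixed complex of \citet{edelsbrunner99}, which corresponds to $s=1/2$. Once this is recognized, the binomial law can also be deduced from the volumes of these cells, computed by \citet[Corollary 5.1]{edelsbrunner20}. At $s=1$, the law of $(R,u)$ is the volume-weighted version of Miles's law of the typical Delaunay simplex \citep[Theorem 10.4.4]{schneider08}. The value $\omega(1)=2/(d+2)$ appears in the study of simplicial interpolation by \citet{belkin18}.

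\subsection{Cost of interpolation: analysis of the bias}\label{sec:bias}

Let $\nu$ be the distributional divergence of $g\nabla\mu$, that is,
\[
\nu(dx)=g(x)\Delta\mu(x)\,dx+\nabla\mu(x)'Dg(dx).
\]
It is a finite signed measure on $\Z$. Let $\norm{\mu}_{C^2}$ be the largest absolute value on $\X$ of $\mu$ and its partial derivatives up to order two.

\begin{theorem}\label{thm:bias}
Fix $s\in[0,1]$, and suppose that $s<1$ or Assumption \ref{ass:interior} holds.
\begin{itemize}
\item \textbf{Order.} There is a random variable $U_n$, which does not depend on $\mu$, such that
\[
|B_n|\le\norm{\mu}_{C^2}\,U_n,\qquad \E[U_n^2]=O(n^{-4/d}).
\]
\item \textbf{Constant.} If Assumption \ref{ass:interior} holds and $d\ge2$, then $n^{2/d}B_n\to b(s)$ in $L^2$, where
\begin{equation}\label{eq:bias}
b(s)=-\frac{\varphi(s)}2\int f^{-2/d}\,d\nu-\frac{\psi(s)}{2d}\int f^{-2/d}g\,\Delta\mu\,dx .
\end{equation}
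\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:bias}. If $f$ is continuously differentiable, \eqref{eq:bias} can be written as
\[
b(s)=-\frac1d\int\Big\{\varphi(s)\,\nabla\mu'\nabla\log f+\frac{\psi(s)}2\,\Delta\mu\Big\}f^{-2/d}g\,dx .
\]
At $s=0$ this agrees with the expansions for matching in \citet{abadie06} and \citet{viel25}. It has three consequences for PSC. (a) Lowering the penalty shrinks the term caused by an uneven design and enlarges the term caused by curvature. (b) Since $\varphi(1)=0$, the pure synthetic control has no design term, a property that it shares with local linear regression \citep{fan92}. (c) No penalty improves the order of the bias in general. If $f$ is constant and $\mu(x)=\norm{x}^2$, then $b(s)=-\psi(s)f^{-2/d}$, which is nonzero for every $s$.

\subsection{Benefit of interpolation: analysis of the variance}\label{sec:variance}

Add a point at the origin to $\Pi$, and let $A$ be the weight that it receives from a target $x$, integrated over $x\in\R^d$. Put $\gamma(s)=\E[A^2]$. At $s=0$, the variable $A$ is the volume of a typical Voronoi cell. Define
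\begin{equation}\label{eq:variance}
V(s)=V_1+\omega(s)\int\sigma^2g\,dx+\rho\,\gamma(s)\int\frac{\sigma^2g^2}{f}\,dx .
\end{equation}

\begin{theorem}\label{thm:clt}
Fix $s\in[0,1]$, and suppose that $s<1$ or Assumption \ref{ass:interior} holds.
\begin{itemize}
\item \textbf{Variance.} We have $1\le\gamma(s)<\infty$, with $\gamma(s)=3/2$ if $d=1$, and
\[
\sqrt m\,\{\hat\tau(s)-\tau-B_n\}\stackrel{d}{\to}N(0,V(s)).
\]
\item \textbf{Limit distribution.} If $d\le3$, or more generally if $m=o(n^{4/d})$, then
\[
\sqrt m\,\{\hat\tau(s)-\tau\}\stackrel{d}{\to}N(0,V(s)).
\]
Under Assumption \ref{ass:interior}, the limit for $d=4$ is $N(\sqrt\rho\,b(s),V(s))$, and for $d\ge5$ and $\rho>0$ we have $n^{2/d}\{\hat\tau(s)-\tau\}\to b(s)$ in probability.
\item \textbf{Bias correction.} If $\norm{\hat\mu-\mu}_{C^2}=o_\P(\min\{1,n^{2/d}m^{-1/2}\})$, then for every $d$,
\[
\sqrt m\,\{\hat\tau^{\mathrm{bc}}(s)-\tau\}\stackrel{d}{\to}N(0,V(s)).
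\]
\item \textbf{Variance estimation.} If $\sup_\X|\hat\mu-\mu|=o_\P(1)$, then
\[
\hat V(s):=\frac1m\sum_i\{Y_i^1-\hat\mu(Z_i)-\hat\tau(s)\}^2+\frac1m\sum_jK_j^2\{Y_j-\hat\mu(X_j)\}^2
\]
converges in probability to $V(s)$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:clt}. For $d\le3$, the Wald interval with standard error $\{\hat V(s)/m\}^{1/2}$ thus has asymptotically exact coverage with no bias correction. For a positive penalty, this holds even when the two groups have the same support.

The second term of \eqref{eq:variance} shows what is gained by averaging several donors. Its coefficient falls from $1$ for matching to $2/(d+2)$ for the pure synthetic control. Hence $V(s)$ is strictly decreasing in $s$ when $\rho=0$ or $d=1$. The efficiency bound of \citet{hahn98} corresponds to $\omega=0$ and $\gamma=1$, so no penalty attains it.

\subsection{Does tuning change the limit? Analysis of cross-validation}\label{sec:cv}

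One of the selectors of \citet{abadie21} predicts each control from the others. Let $w^{-j}$ be the weights computed without $X_j$, and let $\hat s_{\CV}$ minimize
\[
\CV(s)=\frac1n\sum_{j=1}^n\Big\{Y_j-\sum_{l\ne j}w_l^{-j}(X_j;s)Y_l\Big\}^2
\]
over $[0,1]$. This choice depends on the outcomes that enter $\hat\tau$, so Theorem \ref{thm:clt} does not cover it.

\begin{theorem}\label{thm:cv}
Suppose that Assumption \ref{ass:interior} holds.
\begin{itemize}
\item \textbf{Data-driven penalties.} If $\hat s$ is any statistic that converges in probability to a constant $s\in[0,1]$, then
\[
\hat\tau(\hat s)=\hat\tau(s)+o_\P\big(m^{-1/2}+n^{-2/d}\big).
\]
If $\sup_\X|\hat\mu-\mu|=o_\P(1)$, then also $\hat V(\hat s)\to V(s)$ in probability.
\item \textbf{Cross-validation.} We have $\hat s_{\CV}\to1$ in probability. In particular, for $d\le3$,
\[
\sqrt m\,\{\hat\tau(\hat s_{\CV})-\tau\}\stackrel{d}{\to}N(0,V(1)).
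\]
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:cv}. In large samples, the error in predicting a single control is dominated by noise. Cross-validation therefore minimizes $\omega(s)$ and selects the pure synthetic control, regardless of the bias constant $b(s)$.

\subsection{Summary of Penalty Comparisons}

By Theorems \ref{thm:bias} and \ref{thm:clt}, the penalty changes the constants in the limit, while the critical dimension stays at four. The case $d=2$ shows the tradeoff in closed form:
\[
\omega(s)=1-\frac{2s}3+\frac{s^2}6,\qquad \varphi(s)=\frac{1-s^2}\pi,\qquad \psi(s)=\frac{1+s^2}\pi .
\]
Moving from matching to the pure synthetic control halves the second term of the variance, removes the design term of the bias, and doubles the curvature term. By Theorem \ref{thm:cv}, cross-validation makes this entire move.

\section{Conclusion}

We have determined the bias, the variance and the limit distribution of the penalized synthetic control estimator for every penalty, including the one selected by leave-one-out cross-validation. The results justify Wald intervals with at most three continuous covariates, and in any dimension after a sufficiently accurate regression adjustment.

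Two questions remain. The constant $\gamma(s)$ is a second moment for the Poisson process that we evaluate only for $d=1$, and we have not shown that it decreases in $s$ when $d\ge2$. Inference does not require its value. Also, our results for $\lambda=0$ and for data-driven penalties use Assumption \ref{ass:interior}. Near the boundary the Delaunay simplices can be long and thin, so removing this assumption is likely to involve the shape of the support.

\newpage
\appendix
\section{Proofs}\label{app:proofs}

The positive constants $C$ and $c_0$ may change from line to line. They do not depend on $m$, $n$ or the target point.

\subsection{Proof of Proposition \ref{prop:decomp}}

We first establish three lemmas, which the later proofs also use. In the first two, $\Pt$ is a finite set in general position: any $d+1$ or fewer of its points are affinely independent, and no $d+2$ lie on a sphere. The target $x\notin\Pt$ has a unique nearest point in $\Pt$. These conditions hold almost surely wherever we apply the lemmas.

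For an interval $I\subset[0,1]$, let $\TV_p(x;I)$ be the total variation of $w_p(x;\cdot)$ on $I$, and let $\TV(x;I)=\sum_p\TV_p(x;I)$. Parts (a) and (b) below restate, in the form that we need, the Delaunay and uniqueness properties of \citet{abadie21}.

\begin{lemma}\label{lem:ball}
\begin{itemize}
\item[(a)] Let $s<1$, or let $s=1$ and $x\in\conv\Pt$. A probability vector $w$ is optimal if and only if there is a point $c$ such that
\begin{equation}\label{eq:center}
x=s\bar x_w+(1-s)c
\end{equation}
and every $p$ with $w_p>0$ is a nearest point of $\Pt$ to $c$.
\item[(b)] The optimal weights are unique, and there are at most $d+1$ donors.
\item[(c)] The map $s\mapsto w(x;s)$ is continuous on $[0,1]$. If the donors for all $s\in I$ belong to one set of $N$ points, then $\TV(x;I)\le2N^{d+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s<1$, and define $c$ by \eqref{eq:center}. On the simplex, the objective equals the convex function
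\[
\norm{x-\bar x_w}^2+(1-s)\Big\{\sum_pw_p\norm p^2-\norm{\bar x_w}^2\Big\}.
\]
Its partial derivative in $w_p$ is $(1-s)(\norm{p-c}^2-\norm c^2)$. A probability vector minimizes a convex function exactly when it is supported where the partial derivative is smallest, which is the claim.

For $s=1$ and $x\in\conv\Pt$, we minimize $\sum_pw_p\norm{p-x}^2$ subject to $\bar x_w=x$. By linear programming duality, a feasible $w$ is optimal exactly when, for some $y\in\R^d$, it is supported on the minimizers of $\norm{p-x}^2-2y'(p-x)$. Take $c=x+y$.

(b) The case $s=0$ is immediate. For $s>0$ the set of optimal weights is convex, and strict convexity in $\bar x_w$ shows that all its elements have the same $\bar x_w$. If $s=1$, we may replace $x$ by its projection on $\conv\Pt$. Applying (a) to the average of two optimal vectors shows that the union of their supports lies on a sphere. This union therefore has at most $d+1$ points and is affinely independent, so $\bar x_w$ determines the weights.

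(c) Continuity on $[0,1)$ follows from uniqueness and compactness. Let $w^s=w(x;s)$. Comparing $w^s$ with $w^1$ in \eqref{eq:objective} gives
\[
0\le\norm{x-\bar x_{w^s}}^2-\norm{x-\bar x_{w^1}}^2\le(1-s)(v_{w^1}-v_{w^s}).
\]
Thus every limit point of $w^s$ as $s\uparrow1$ is optimal at $s=1$, and so equals $w^1$.

Now fix a set $P\subset\Pt$ of at most $d+1$ points. Let $\pi$ be the orthogonal projection on its affine hull, and let $o$ be its circumcenter in that hull. A point $c$ is equidistant from the points of $P$ exactly when $\pi c=o$. If $P$ is the donor set at $s\in(0,1)$, then \eqref{eq:center} gives
\begin{equation}\label{eq:solve}
\bar x_w=o+\frac{\pi x-o}s,\qquad c=o+\frac{x-\pi x}{1-s}.
\end{equation}
Conversely, $P$ is the donor set whenever the first point lies in the relative interior of $\conv P$ and the second has all of $P$ among its nearest points. Both conditions define convex sets, and both points move monotonically along lines. Hence $P$ is the donor set on an interval of values of $s$. On that interval each weight is monotone, so the variations sum to at most $2$. There are at most $N^{d+1}$ sets $P$, and continuity completes the proof.
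\end{proof}

Next we show that the weights depend only on nearby controls. This is a stabilization property in the sense of \citet{penrose03}. Let $\delta(x)$ be the distance from $x$ to $\Pt$. Cover $\R^d$ by finitely many closed cones with apex $0$, nonempty interior and angular diameter at most $\pi/3$. Let $D(x)$ be the smallest radius within which each cone, translated to $x$, contains a point of $\Pt$. For $\bar s\in[0,1]$, put
\[
T(x)=\begin{cases}2\delta(x)/(1-\bar s),&\bar s<1,\\ 3D(x),&\bar s=1.\end{cases}
\]

\begin{lemma}\label{lem:local}
Suppose that $T(x)<\infty$ and $s\le\bar s$. Then all donors of $x$ lie within distance $T(x)$ of $x$. Changing $\Pt$ outside the closed ball of that radius changes neither $T(x)$ nor $w(x;s)$.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma \ref{lem:ball}(a), and let $R$ be its distance from $\Pt$. It suffices to show that $\norm{c-x}+R\le T(x)$, because the same $c$ then certifies optimality after the change. Note that $R\le\norm{c-x}+\delta(x)$.

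If $\bar s<1$, comparison with the nearest neighbor gives $\norm{x-\bar x_w}\le\delta(x)$. By \eqref{eq:center}, $\norm{c-x}\le s\delta(x)/(1-s)$, and the bound follows.

If $\bar s=1$, every open half-space bounded by a hyperplane through $x$ meets $\Pt$. So $x\in\conv\Pt$ and Lemma \ref{lem:ball}(a) applies. By \eqref{eq:center}, $\norm{x-c}=s\norm{\bar x_w-c}\le R$. Suppose that $\norm{c-x}>D(x)$. Take $p\in\Pt$ with $\norm{p-x}\le D(x)$ and $p-x$ in a cone that contains $c-x$. Then
\[
\norm{c-p}^2\le\norm{c-x}^2-\norm{p-x}\big(\norm{c-x}-\norm{p-x}\big)<R^2,
\]
a contradiction. Hence $\norm{c-x}+R\le2D(x)+\delta(x)\le3D(x)$.
\end{proof}

For the sample of controls, let $T_n(x)=\min\{T(x),\diam\X\}$. For $x\in\X$ and $s\le\bar s$, all donors lie within $T_n(x)$ of $x$. Write $i\sim i'$ if $\norm{Z_i-Z_{i'}}\le T_n(Z_i)+T_n(Z_{i'})$, and let $M_i=\#\{i':i'\sim i\}$. Two treated units can share a donor only if $i\sim i'$.

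\begin{lemma}\label{lem:moments}
Suppose that $\bar s<1$ or Assumption \ref{ass:interior} holds. Let $x$ range over $\X$ if $\bar s<1$, and over $\Z$ if $\bar s=1$.
\begin{itemize}
\item[(a)] $\P(n^{1/d}T_n(x)\ge t)\le Ce^{-c_0t^d}$ for all $t\ge0$.
\item[(b)] All moments of $\TV(x;[0,\bar s])$ and of $M_1$ are bounded uniformly in $x$, $m$ and $n$.
\item[(c)] Let $x\ne x'$ be interior points of $\X$. Center the sample at $x$ and rescale it by $\{nf(x)\}^{1/d}$, and do the same at $x'$. On every bounded set, the two rescaled sets of controls converge jointly in total variation to two independent copies of $\Pi$. If $x$ and $x'$ are Lebesgue points of $g$, the rescaled treated covariates converge jointly with them to further independent Poisson processes, with intensities $\rho g(x)/f(x)$ and $\rho g(x')/f(x')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $t\le n^{1/d}\diam\X$. The event requires a ball, or one of finitely many sectors, with center $x$ and radius proportional to $tn^{-1/d}$ to contain no control in its interior. This set has control probability at least $c_0t^d/n$. For the ball this follows from convexity of $\X$, and for the sectors from Assumption \ref{ass:interior}.

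(b) The number of controls within $tn^{-1/d}$ of $x$ is binomial with mean at most $Ct^d$. Split according to the integer part of $n^{1/d}T_n(x)$, and apply (a) and the Cauchy--Schwarz inequality. This shows that the number of controls within $T_n(x)$ of $x$ has bounded moments, and Lemma \ref{lem:ball}(c) gives the first claim. For the second, (a) implies
\begin{equation}\label{eq:linked}
\P(i\sim1\mid Z_1,\ldots,Z_m)\le Ce^{-c_0n\norm{Z_i-Z_1}^d}.
\end{equation}
Take $a$ distinct indices other than $1$. By H\"older's inequality, the conditional probability that all of them are linked to $1$ is at most the geometric mean of their bounds \eqref{eq:linked}. Since $g$ is bounded, its expectation is $O(n^{-a})$. There are at most $m^a=O(n^a)$ such tuples, so all factorial moments of $M_1-1$ are bounded.

(c) The numbers of points in the two shrinking neighborhoods are multinomial and converge to independent Poisson variables. Given these numbers, the points are independent. Their rescaled densities converge in $L^1$ to the uniform density, by continuity of $f$ or by the Lebesgue point property of $g$. If a limiting intensity is zero, the neighborhood is empty of those points with probability tending to one.
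\end{proof}

Part (c) and Lemma \ref{lem:local} imply the following statement, which we call \emph{local convergence}. The weights and rescaled donors of $x$ and of $x'$, jointly for all $s\le\bar s$, converge in total variation to two independent copies of those of the origin in $\Pi$. Indeed, $T(0)$ is almost surely finite for $\Pi$, so with probability close to one these objects are determined within a fixed ball. The same argument covers the treated units within a fixed rescaled distance of $x$ and $x'$. Deleting a fixed number of sample points affects none of these statements.

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
The decomposition is an identity with remainder $m^{-1}\sum_i\{e(Z_i)-B_n\}$. Given the controls, the remainder is an average of centered i.i.d.\ variables. Take $\bar s=s$. Since $|e(x)|\le C\norm\mu_{C^2}T_n(x)$, its conditional variance is at most
\begin{equation}\label{eq:remainder}
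\frac Cm\norm\mu_{C^2}^2\int T_n^2g\,dx .
\end{equation}
The integral has mean $O(n^{-2/d})$ by Lemma \ref{lem:moments}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}\label{app:weights}

\noindent\textbf{The joint density.}
By Lemma \ref{lem:ball}(a), points $p_0,\ldots,p_k$ of $\Pi$ are the donors of the origin exactly when $p_j=c+Ru_j$ for unit vectors $u_j$, the open ball of radius $R$ around $c$ contains no point of $\Pi$, and $c=-sR\sum_lw_lu_l$ for some $w$ in the open simplex. This gives \eqref{eq:positions}.

For $0<s<1$, the donors determine $(R,u,w)$ by \eqref{eq:solve}. For $s=0$ we have $k=0$ and $c=0$. For $s=1$ we have $k=d$ almost surely, because the origin lies in no affine hull of $d$ or fewer points of $\Pi$, and then $c$ is the circumcenter. So in all cases the map $(R,u,w)\mapsto(p_0,\ldots,p_k)$ is one-to-one on affinely independent tuples.

To find its Jacobian, use $w_1,\ldots,w_k$ as coordinates on the simplex, and consider the larger map
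\[
(c,R,u,w)\mapsto(x,p_0,\ldots,p_k),\qquad p_j=c+Ru_j,\qquad x=(1-s)c+s\sum_jw_jp_j .
\]
The differences $p_j-x$ are given by \eqref{eq:positions} and do not depend on $c$, and $\partial x/\partial c=I_d$. The two maps therefore have the same absolute Jacobian determinant. Let $U$ be the $d\times k$ matrix with columns $u_j-u_0$. Then
\[
dp_j=dc+u_j\,dR+R\,du_j,\qquad dx-s\sum_jw_j\,dp_j=(1-s)\,dc+sRU\,dw .
\]
The differential $du_j$ now occurs only in the component of $dp_j$ orthogonal to $u_j$. These components contribute a factor $R^{(k+1)(d-1)}$. The components along the $u_j$ are $u_j'dc+dR$. Subtracting the one with $j=0$ from the others eliminates $dR$ and leaves $U'dc$. The remaining factor is
\[
\left|\det\begin{pmatrix}(1-s)I_d&sRU\\U'&0\end{pmatrix}\right|=(1-s)^{d-k}(sR)^k\,G(u).
\]
By the multivariate Mecke formula \citep[Theorem 4.4]{last17}, the probability that a given tuple is the donor set is obtained by integrating the void probability $e^{-\kappa_dR^d}$ against Lebesgue measure. With the donors in random order, $(k,R,u,w)$ thus has density
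\begin{equation}\label{eq:density}
\frac{s^k(1-s)^{d-k}}{(k+1)!}\,R^{(k+1)d-1}e^{-\kappa_dR^d}\,G(u)
\end{equation}
with respect to $dR$, surface measure for each $u_j$, and $dw_1\cdots dw_k$. This product form proves the second part of the theorem.

\bigskip
\noindent\textbf{Two integrals on the sphere.}
Let $\E_0$ denote expectation for independent uniform unit vectors. The functions $\phi_0=1$ and $\phi_a(u)=\sqrt d\,u^{(a)}$, where $u^{(a)}$ is the $a$th coordinate, are orthonormal. For $J\subset\{1,\ldots,d\}$ with $|J|=k$, let $D_J$ be the determinant of the matrix $\{\phi_a(u_j)\}$ with $a\in\{0\}\cup J$ and $0\le j\le k$. The Cauchy--Binet formula gives $G=d^{-k}\sum_JD_J^2$. Expanding the determinants and using orthonormality, $\E_0[D_J^2]=(k+1)!$. Hence
\[
\E_0[G]=\binom dk(k+1)!\,d^{-k}.
\]
The sphere has area $d\kappa_d$, the simplex has volume $1/k!$, and the integral over $R$ in \eqref{eq:density} is $k!/(d\kappa_d^{k+1})$. So \eqref{eq:density} has total mass $\binom dks^k(1-s)^{d-k}$, which proves the first part.

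For $k\ge1$ and a bounded function $h$, the same expansion gives
\[
\E_0[D_J^2\,h(u_0)h(u_1)]=(k-1)!\,\{(\tr H)^2-\tr(H^2)\},
\qquad H_{aa'}=\E_0[\phi_ah\phi_{a'}],
\]
where $a,a'\in\{0\}\cup J$. Take $h(u)=u^{(b)}$. Odd moments vanish, so $H=0$ if $b\notin J$. If $b\in J$, the only nonzero entries are $H_{0b}=H_{b0}=d^{-1/2}$. Summing over $b$ and $J$ yields
\begin{equation}\label{eq:inner}
\E[u_0'u_1\mid k]=-\frac2{d(k+1)} .
\end{equation}

\bigskip
\noindent\textbf{Moments.}
Uniform weights satisfy $\E[\sum_jw_j^2\mid k]=2/(k+2)=2\int_0^1t^{k+1}dt$. Averaging over $k$ gives the formula for $\omega$, which is strictly decreasing in $s$. The gamma law gives $\E[R^2]=\bar r$. Since $v_w=R^2\sum_{j\ne l}w_jw_l(1-u_j'u_l)$, independence and \eqref{eq:inner} give
\[
\E[v_w\mid k]=\kappa_d^{-2/d}\,\frac{\Gamma(k+1+2/d)}{k!}\cdot\frac k{k+2}\cdot\frac{k+1+2/d}{k+1},
\]
so $\E[v_w]=\bar v$. By \eqref{eq:center},
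\[
\norm{\bar x_w}^2=(1-s)^2\norm{\bar x_w-c}^2=(1-s)^2(R^2-v_w).
\]
The formulas for $\varphi$ and $\psi$ follow from $\Phi=\norm{\bar x_w}^2+(1-s)v_w$ and $Q:=\sum_jw_j\norm{p_j}^2=\Phi+sv_w$.

Finally, the objective is $Q-sv_w$, so $\Phi$ is nonincreasing in $s$. Let $s<s'$, with optimal values $(Q,v)$ and $(Q',v')$. Optimality at both points gives $s(v'-v)\le Q'-Q\le s'(v'-v)$. Hence $v'\ge v$ and $Q'\ge Q>0$. \qed

\subsection{Proof of Theorem \ref{thm:bias}}\label{app:bias}

Take $\bar s=s$. The function $\Phi(x)-\norm x^2$ is a finite minimum of affine functions of $x$, so it is concave, and $\Phi$ is locally Lipschitz on $\R^d$. If $w$ is optimal at $x$, the function $y\mapsto\norm{y-\bar x_w}^2+(1-s)v_w$ lies above $\Phi$ and touches it at $x$. Therefore
\begin{equation}\label{eq:envelope}
\nabla\Phi(x)=2(x-\bar x_{w(x)})\qquad\text{for almost every }x.
\end{equation}
Let $S(x)=\sum_jw_j(x)(X_j-x)(X_j-x)'$, and let $\varpi$ be the modulus of continuity of $\nabla^2\mu$ on $\X$. Taylor's theorem on the convex set $\X$ gives
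\[
e(x)=\nabla\mu(x)'(x-\bar x_{w(x)})-\frac12\tr\{\nabla^2\mu(x)S(x)\}+r(x),
\qquad|r(x)|\le T_n(x)^2\varpi(T_n(x)).
\]
We insert \eqref{eq:envelope}, multiply by $g$ and integrate the first term by parts. This is justified by mollifying $\Phi$, since $g\nabla\mu$ is bounded, has compact support and has divergence $\nu$. The result is the exact identity
\begin{equation}\label{eq:identity}
B_n=-\frac12\int\Phi\,d\nu-\frac12\int\tr(\nabla^2\mu\,S)\,g\,dx+\int rg\,dx .
\end{equation}
On $\Z$ we have $0\le\Phi\le\tr S\le T_n^2$. The first claim therefore holds with
\[
U_n=C\int T_n(x)^2\,\{g(x)\,dx+|Dg|(dx)\},
\]
by Lemma \ref{lem:moments}(a) and the Cauchy--Schwarz inequality.

Now let Assumption \ref{ass:interior} hold. By Lemma \ref{lem:moments}(a), all moments of $n^{2/d}\Phi(x)$ are bounded uniformly on $\Z$. Local convergence then shows that, for all $x\ne x'$ in $\Z$,
\[
\E[n^{2/d}\Phi(x)]\to\varphi(s)f(x)^{-2/d},\qquad
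\mathrm{Cov}\big(n^{2/d}\Phi(x),n^{2/d}\Phi(x')\big)\to0 .
\]
The gradient of a function of bounded variation gives no mass to sets of zero $(d-1)$-dimensional Hausdorff measure \citep[Lemma 3.76]{ambrosio00}. So for $d\ge2$ the measure $|\nu|$ has no atoms, and $|\nu|\otimes|\nu|$ does not charge the diagonal. Dominated convergence for the mean and the variance gives
\[
n^{2/d}\int\Phi\,d\nu\to\varphi(s)\int f^{-2/d}\,d\nu\qquad\text{in }L^2 .
\]
The same argument applies to the second term of \eqref{eq:identity}. Here $\E[n^{2/d}S(x)]\to f(x)^{-2/d}\psi(s)I_d/d$, because the law of $\Pi$ is rotation invariant. The third term is $o(n^{-2/d})$ in $L^2$, by Lemma \ref{lem:moments}(a) and because $\varpi$ is bounded and vanishes continuously at zero. \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{app:clt}

Take $\bar s=s$. We begin with the law of large numbers that identifies the variance.

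\begin{lemma}\label{lem:lln}
We have $1\le\gamma(s)<\infty$ and $\E\sum_jK_j^4=O(m)$. Moreover,
\[
\frac1m\sum_jK_j^2\sigma^2(X_j)\to V(s)-V_1\qquad\text{in }L^2.
\]
\end{lemma}

\begin{proof}
The Mecke formula and translation invariance of $\Pi$ give
\begin{equation}\label{eq:palm}
\E[A]=\E\sum_{p\in\Pi}w_p(0)=1,\qquad
\E[A^2]=\int\E\sum_{p\in\Pi}w_p(0)w_p(z)\,dz .
\end{equation}
Hence $\gamma(s)\ge1$. The last integrand is at most $\P(T(0)+T(z)\ge\norm z)\le Ce^{-c_0\norm z^d}$, so $\gamma(s)<\infty$.

If $w_j(Z_i)>0$, then $K_j\le M_i$. Therefore
\[
\sum_jK_j^4=\sum_i\sum_jw_j(Z_i)K_j^3\le\sum_iM_i^3,
\]
which has mean $O(m)$ by Lemma \ref{lem:moments}(b). In the same way, $\sum_jK_j^2\sigma^2(X_j)=\sum_i\xi_i$, where
\[
\xi_i=\sum_{i'=1}^m\sum_jw_j(Z_i)w_j(Z_{i'})\sigma^2(X_j)\le CM_i .
\]
The $\xi_i$ are exchangeable and have bounded moments. It suffices to show that $(\xi_1,\xi_2)$ converges in distribution to two independent variables with mean $V(s)-V_1$.

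Condition on $Z_1=x$ and $Z_2=x'$. Almost surely these are distinct interior points of $\X$ and Lebesgue points of $g$. By \eqref{eq:linked}, the terms of $\xi_1$ with $\{nf(x)\}^{1/d}\norm{Z_{i'}-x}>t$ have total mean at most $C\int_{\norm z>t}e^{-c_0\norm z^d}dz+o(1)$. The same holds for $\xi_2$. Local convergence and continuity of $\sigma^2$ apply to the remaining terms. Letting $t\to\infty$, we find that $\xi_1$ and $\xi_2$ converge jointly to independent limits. The limit of $\xi_1$ is
\[
\sigma^2(x)\Big\{\sum_{p\in\Pi}w_p(0)^2+\sum_{z\in\Pi'}\sum_{p\in\Pi}w_p(0)w_p(z)\Big\},
\]
where $\Pi'$ is an independent Poisson process of intensity $\rho g(x)/f(x)$. By \eqref{eq:palm}, its mean is $\sigma^2(x)\{\omega(s)+\rho\gamma(s)g(x)/f(x)\}$. Integrating against $g$ completes the proof.
\end{proof}

\noindent\textbf{Variance.}
Condition on all covariates and on the treated outcomes. Then $m^{-1/2}\sum_jK_j\epsilon_j$ is a sum of independent centered variables. By Lemma \ref{lem:lln}, its variance tends in probability to $V(s)-V_1>0$, and the fourth moments of its terms sum to $O_\P(1/m)$. By Lyapunov's theorem, its conditional characteristic function converges in probability to that of $N(0,V(s)-V_1)$. The treated noise is a function of the conditioning variables, and $\sqrt m$ times it converges to $N(0,V_1)$. The two terms thus converge jointly to independent normal variables, and Proposition \ref{prop:decomp} gives the claim.

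If $d=1$, Lemma \ref{lem:ball}(a) shows that the donors of a target are among the two points that flank it. By reflection symmetry, each of these receives an integrated weight equal to half the gap between them. So $A$ is the average of two independent standard exponential variables, and $\gamma(s)=3/2$.

\bigskip
\noindent\textbf{Limit distribution.}
Theorem \ref{thm:bias} gives $\sqrt mB_n=O_\P(m^{1/2}n^{-2/d})$. This vanishes if $m=o(n^{4/d})$, which holds for $d\le3$ because $m=O(n)$. The statements for $d\ge4$ follow from $n^{2/d}B_n\to b(s)$.

\bigskip
\noindent\textbf{Bias correction.}
The correction leaves both noise terms unchanged, and replaces $\mu$ by $\mu-\hat\mu$ in the bias and in the remainder. Since $U_n$ does not depend on the regression function, the new bias is at most $\norm{\hat\mu-\mu}_{C^2}U_n=o_\P(m^{-1/2})$. Given the control data, $\hat\mu$ is fixed, so \eqref{eq:remainder} applies to $\mu-\hat\mu$. The new remainder is therefore $o_\P(m^{-1/2})$ as well.

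\bigskip
\noindent\textbf{Variance estimation.}
The first term of $\hat V(s)$ tends to $V_1$, by the law of large numbers and the consistency of $\hat\mu$ and $\hat\tau(s)$. Given the covariates, $m^{-1}\sum_jK_j^2\{\epsilon_j^2-\sigma^2(X_j)\}$ is centered with variance at most $Cm^{-2}\sum_jK_j^4=O_\P(1/m)$. Replacing $\epsilon_j$ by $Y_j-\hat\mu(X_j)$ changes $(m^{-1}\sum_jK_j^2\epsilon_j^2)^{1/2}$ by at most $\sup_\X|\hat\mu-\mu|\,(m^{-1}\sum_jK_j^2)^{1/2}=o_\P(1)$. Lemma \ref{lem:lln} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:cv}}\label{app:cv}

We use a standard chaining bound.

\begin{lemma}\label{lem:chaining}
Let $h_j$ be finitely many continuous functions on a compact interval $I$, with total variations $L_j<\infty$. Let $\zeta_j$ be independent centered variables with bounded fourth moments. Then for any $s\in I$,
\[
\E\sup_{t\in I}\Big|\sum_j\zeta_j\{h_j(t)-h_j(s)\}\Big|\le C\Big(\sum_jL_j^2\Big)^{1/2}.
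\]
\end{lemma}

\begin{proof}
Let $a(t)$ be the sum over $j$ of $L_j$ times the variation of $h_j$ up to $t$. It is continuous and nondecreasing, with total increase $a_*=\sum_jL_j^2$. The process $F(t)=\sum_j\zeta_jh_j(t)$ is continuous, is constant wherever $a$ is constant, and satisfies
\[
\E|F(t)-F(t')|^4\le C\Big[\sum_j\{h_j(t)-h_j(t')\}^2\Big]^2\le C\{a(t)-a(t')\}^2 .
\]
Take nested partitions of $I$ into $2^l$ intervals on which $a$ has equal increments. The largest increment of $F$ at level $l$ has $L^4$ norm at most $C2^{-l/4}a_*^{1/2}$. Summing over $l\ge0$ proves the lemma.
\end{proof}

For $s\le\bar s$, let $I_\eta=[s-\eta,s+\eta]\cap[0,\bar s]$. For the Poisson process, the weights are continuous and of bounded variation in the penalty, so $\TV(0;I_\eta)\to0$ almost surely as $\eta\to0$. Local convergence and the moment bounds of Lemma \ref{lem:moments}(b) then give
\begin{equation}\label{eq:modulus}
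\lim_{\eta\to0}\limsup_{n\to\infty}\E\big[\TV(Z_1;I_\eta)^4\big]=0 .
\end{equation}
If $\bar s<1$, the same holds for the leave-one-out weights of $X_1$.

\bigskip
\noindent\textbf{Proof for data-driven penalties.}
Take $\bar s=1$. Since $\hat s\in I_\eta$ with probability tending to one, it suffices to bound the oscillation over $I_\eta$ of each term in Proposition \ref{prop:decomp}.

The variation of $K_j$ on $I_\eta$ is at most $L_j=\sum_i\TV_j(Z_i;I_\eta)$, and
\begin{equation}\label{eq:Lj}
\frac1m\sum_jL_j^2\le\frac1m\sum_{i\sim i'}\TV(Z_i;I_\eta)\TV(Z_{i'};I_\eta)\le\frac1m\sum_iM_i\,\TV(Z_i;I_\eta)^2 .
\end{equation}
By Lemma \ref{lem:moments}(b) and \eqref{eq:modulus}, the mean of the right side tends to zero as $n\to\infty$ and then $\eta\to0$. Lemma \ref{lem:chaining}, applied given the covariates with $\zeta_j=\epsilon_j$, shows that replacing $s$ by $\hat s$ changes the control noise by $o_\P(m^{-1/2})$.

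For the remainder, the variation of $e(x)$ in the penalty is at most $CT_n(x)\TV(x;[0,1])$. Condition on the controls and symmetrize with random signs $\zeta_i$ \citep[Lemma 2.3.1]{vdv96}. Then condition on the $Z_i$ and apply Lemma \ref{lem:chaining}. By Lemma \ref{lem:moments}, the oscillation of the remainder over $[0,1]$ has mean $O(m^{-1/2}n^{-1/d})$.

For the bias we use \eqref{eq:identity}. The optimal weights at any penalty satisfy $v_w\le T_n(x)^2$, so $|\Phi(x;t)-\Phi(x;s)|\le|t-s|\,T_n(x)^2$. The other two terms combine into the integral against $g$ of $\sum_jw_j(x)\{\mu(x)+\nabla\mu(x)'(X_j-x)-\mu(X_j)\}$. Hence
\[
\sup_{t\in I_\eta}|B_n(t)-B_n(s)|\le\eta\int T_n^2\,d|\nu|+C\int T_n(x)^2\,\TV(x;I_\eta)g(x)\,dx .
\]
By Lemma \ref{lem:moments}(a) and \eqref{eq:modulus}, $B_n(\hat s)-B_n(s)=o_\P(n^{-2/d})$. This proves the expansion of $\hat\tau(\hat s)$.

In particular $\hat\tau(\hat s)$ is consistent, so the first term of $\hat V(\hat s)$ tends to $V_1$. On $I_\eta$, the square root of the second term changes by at most $[m^{-1}\sum_jL_j^2\{Y_j-\hat\mu(X_j)\}^2]^{1/2}$. This is negligible by \eqref{eq:Lj}, since $\sigma^2$ is bounded and $\hat\mu$ is uniformly consistent.

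\bigskip
\noindent\textbf{Proof for cross-validation.}
Fix $\bar s<1$, so that Lemma \ref{lem:moments} applies on all of $\X$. We show that
\begin{equation}\label{eq:cvlimit}
\sup_{s\le\bar s}\Big|\CV(s)-\{1+\omega(s)\}\int\sigma^2f\,dx\Big|\to0\qquad\text{in probability}.
\end{equation}
Let $T_j$ be the radius $T_n$ of $X_j$ among the other controls. Replacing every $Y_l$ by $\epsilon_l$ changes $\CV(s)^{1/2}$ by at most $C(n^{-1}\sum_jT_j^2)^{1/2}=o_\P(1)$, uniformly in $s\le\bar s$. So we may study the average of
\[
W_j(s)=\Big\{\epsilon_j-\sum_{l\ne j}w_l^{-j}(X_j;s)\epsilon_l\Big\}^2 .
\]
Given the covariates, $W_j(s)$ has a bounded second moment, and its mean is
\[
\sigma^2(X_j)+\sum_{l\ne j}w_l^{-j}(X_j;s)^2\sigma^2(X_l).
\]
By local convergence, these bounded conditional means for $j=1,2$ converge to independent variables with mean $\{1+\omega(s)\}\int\sigma^2f$. On the event $\norm{X_1-X_2}>T_1+T_2$, whose probability tends to one, $W_1(s)$ and $W_2(s)$ are conditionally independent. Thus $\mathrm{Cov}(W_1(s),W_2(s))\to0$, and exchangeability gives the convergence in \eqref{eq:cvlimit} for each $s$. Moreover,
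\[
\sup_{t\in I_\eta}\big|W_j(t)^{1/2}-W_j(s)^{1/2}\big|\le\sum_{l\ne j}\TV_l(X_j;I_\eta)\,|\epsilon_l|,
\]
and the right side has second moment at most $C\E[\TV(X_j;I_\eta)^2]$. The triangle inequality, \eqref{eq:modulus} and compactness of $[0,\bar s]$ make the convergence uniform.

Now let $s_0<\bar s<1$. Since $\omega$ is strictly decreasing and $\int\sigma^2f>0$, \eqref{eq:cvlimit} shows that $\min_{s\le s_0}\CV(s)>\CV(\bar s)$ with probability tending to one. On this event $\hat s_{\CV}>s_0$. As $s_0<1$ is arbitrary, $\hat s_{\CV}\to1$ in probability. The limit distribution follows from the first part and Theorem \ref{thm:clt}. \qed

\end{document}
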